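# The Addition Theorem and the Bridge Theorem for locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological entropy of a continuous endomorphism of an arbitrary locally compact group is additive over closed invariant normal subgroups. This was open even for abelian groups. The formula extends to all closed invariant subgroups if the entropy of the quotient is replaced by an escape rate. We also prove that the algebraic entropy of every continuous endomorphism of a locally compact abelian group equals the topological entropy of its dual, and that algebraic entropy is additive on all nilpotent locally compact groups.

## 1. Introduction

All groups are Hausdorff and all endomorphisms are continuous. Let $G$ be a locally compact group, $\mathcal C(G)$ the set of compact neighbourhoods of $1$, and $\phi$ an endomorphism of $G$. For $A\subseteq G$ and $n\ge0$ put
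$$C_n(A)=A\cap\phi^{-1}(A)\cap\dots\cap\phi^{-n}(A),\qquad T_n(A)=A\,\phi(A)\cdots\phi^n(A).$$
We use the same notation for the maps induced on subgroups, quotients and duals. For a positive sequence $(a_n)$, write
$$\operatorname{dec}a_n=\limsup_{n\to\infty}\Big(-\frac1n\log a_n\Big)$$
for its exponential decay rate. Let $\mu$ be a left and $\rho$ a right Haar measure. The *topological entropy* (Bowen [B], Hood [H]) and the *algebraic entropy* (Peters [P2], Virili [V1]; see also [DG1]) are
$$h_{\rm top}(\phi)=\sup_{U\in\mathcal C(G)}\operatorname{dec}\mu(C_n(U)),\qquad h_{\rm alg}(\phi)=\sup_{C\in\mathcal C(G)}\limsup_{n\to\infty}\frac1n\log\rho(T_n(C)).\tag{1}$$

A subgroup $H$ is *invariant* if $\phi(H)\subseteq H$. For a closed invariant subgroup, $\bar\phi$ denotes the induced map of $G/H$. The *Addition Theorem* for an entropy $h$ is the identity $h(\phi)=h(\phi|_H)+h(\bar\phi)$. We abbreviate "locally compact abelian" to LCA.

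### The problems and the best previous results

**Additivity of topological entropy.** This was asked for LCA groups by Dikranjan, Sanchis and Virili [DSV, Question 4.3], and in general by Giordano Bruno and Virili [GV, Question 1.1]. The principal known cases are:

* $G$ compact and $H$ normal: Yuzvinski [Y] and Bowen [B] in the metrizable case, Dikranjan and Sanchis [DS] in general.
* $H$ open and normal [DSV].
* $G$ totally disconnected, $H$ normal or compact, $\phi(H)=H$ and $\ker\phi\le H$ [GV, Theorem 1.2].

Dikranjan, Giordano Bruno and Russo [DGR] prove further special cases. They record that the problem is open for LCA groups, even for $p$-groups of finite rank, and that an earlier published proof for LCA groups is wrong. The recent paper [Sch, Lemma 2.7] still works with the compact and totally disconnected cases above.

**The Bridge Theorem.** Is $h_{\rm alg}(\phi)=h_{\rm top}(\widehat\phi)$ for every endomorphism of an LCA group, where $\widehat\phi$ is the Pontryagin dual? This is [DG1, Problem 7.2.3]. After work of Weiss [W] and Peters [P1, P2], it was proved for discrete groups [DG2], for groups with totally disconnected dual [DG3], and for topological automorphisms [V2].

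**Additivity of algebraic entropy.** For LCA groups this is asked in [DG3, Question 1.7]; see also [GST]. It is known for discrete abelian groups [DG4], and for strongly compactly covered groups when $\phi(H)=H\supseteq\ker\phi$ [GST]. Shlossberg [S] recently proved it for all discrete nilpotent groups. It fails for discrete metabelian groups [GS].

### New results

We settle all three problems for locally compact groups. No metrizability, injectivity or surjectivity is assumed, and entropies may be infinite.

Let $H$ be a closed invariant subgroup, $\pi:G\to G/H$ the projection, and $o=\pi(1)$. For $K\in\mathcal C(G)$ and Borel $B\subseteq G/H$, put $\nu_K(B)=\mu(K\cap\pi^{-1}B)$. The *escape rate* of $\bar\phi$ at its fixed point $o$ is
$$e(\bar\phi)=\sup_\Omega\ \operatorname{dec}\nu_K(C_n(\Omega)),\tag{2}$$
where $\Omega$ runs over the Borel neighbourhoods of $o$. It does not depend on $K$ (Lemma 3.1).

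The subgroup $H$ is *neutral* [RD] if for every neighbourhood $U$ of $1$ there is a neighbourhood $V$ of $1$ with $HV\subseteq UH$. Normal subgroups, compact subgroups and open subgroups are neutral. For neutral $H$, the space $G/H$ has a natural $G$-invariant uniformity, so Hood's entropy $h_{\rm top}(\bar\phi)$ is defined (Section 3).

**Theorem A.** *Let $\phi$ be an endomorphism of a locally compact group $G$, and let $H$ be any closed invariant subgroup. Then*
$$h_{\rm top}(\phi)=h_{\rm top}(\phi|_H)+e(\bar\phi).$$
*If $H$ is neutral, in particular if it is normal or compact, then*
$$h_{\rm top}(\phi)=h_{\rm top}(\phi|_H)+h_{\rm top}(\bar\phi).$$

The second formula can fail without neutrality (Example 4.2).

**Theorem B.** *For every endomorphism $\phi$ of an LCA group, $h_{\rm alg}(\phi)=h_{\rm top}(\widehat\phi)$.*

**Theorem C.** *Let $\phi$ be an endomorphism of a locally compact group $G$. Let $H$ be a closed invariant normal subgroup contained in a finite term $Z_c(G)$ of the upper central series. Then*
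$$h_{\rm alg}(\phi)=h_{\rm alg}(\phi|_H)+h_{\rm alg}(\bar\phi).$$
*In particular, algebraic entropy is additive on all nilpotent locally compact groups, and so on all LCA groups.*

### Method

The starting point is the block argument of [S, Lemma 4.2]. One cuts time into blocks of a fixed length $m$, and on each block separates the contributions of the subgroup and the quotient. For one of the two, one pays the full cost of a block each time. The resulting loss disappears as $m\to\infty$. Time is cut in a similar way in Bowen's inequality for compact factors [B, Theorem 17].

In [S], centrality is needed to collect the subgroup factors from different blocks. For topological entropy, the subgroup factor can instead be removed by a left translation at the start of each block, however far it has moved in $H$. Thus neither centrality nor compactness is needed.

The proof of Theorem B follows the Fourier-analytic strategy of Peters [P1, P2] and Virili [V2], combined with a weighted covering argument. Theorem C adapts the argument of [S] to compact sets. Standard facts on Haar measure and Fourier analysis can be found in [F].

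## 2. Small sets

We will use the relations $C_n(A)^{-1}=C_n(A^{-1})$ and $C_n(A)C_n(B)\subseteq C_n(AB)$.

Let $U\in\mathcal C(G)$. Call $E\subseteq G$ *$(n,U)$-small* if $E^{-1}E\subseteq C_n(U)$. Subsets and left translates of $(n,U)$-small sets are $(n,U)$-small. Every $(n,U)$-small set lies in a left translate of $C_n(U)$.

For a nonempty compact set $L$, let $N_n(L,U)$ be the least number of $(n,U)$-small sets covering $L$. If $L$ lies in a closed invariant subgroup $H$, this equals the number $N_n^H(L,U\cap H)$ computed for $\phi|_H$, since the covering sets may be intersected with $L$.

**Lemma 2.1.** *Let $E$ be $(n,U)$-small. Then $\phi^n(E)$ is $(0,U)$-small. If $\phi^n(E)$ is covered by $M$ sets that are $(m,U)$-small, then $E$ is a union of $M$ sets that are $(n+m,U)$-small. One can always take $M=N_m(U,U)$.*

*Proof.* The first assertion is immediate. If $F_1,\dots,F_M$ are $(m,U)$-small and cover $\phi^n(E)$, then the sets $E\cap\phi^{-n}(F_j)$ are $(n+m,U)$-small and have union $E$. The last assertion holds because $\phi^n(E)$ lies in a left translate of $U$. ∎

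**Lemma 2.2.**

*(a) Each $N_n(L,U)$ is finite, and $\limsup_n\frac1n\log N_n(L,U)\le h_{\rm top}(\phi)$.*

*(b) The limit $\lim_n\frac1n\log N_n(U,U)$ exists, and its supremum over $U\in\mathcal C(G)$ is $h_{\rm top}(\phi)$.*

*Proof.* (a) Choose a symmetric $V\in\mathcal C(G)$ with $V^4\subseteq U$. If $S\subseteq L$ and the sets $sC_n(V)$, $s\in S$, are pairwise disjoint, then $|S|\le\mu(LV)/\mu(C_n(V))$. For a maximal such $S$, the sets $sC_n(V^2)$ cover $L$, and they are $(n,U)$-small. Hence
$$N_n(L,U)\le\mu(LV)/\mu(C_n(V)).$$

(b) By Lemma 2.1, the sequence $N_n(U,U)$ is submultiplicative, so the limit exists by Fekete's lemma. The supremum is at most $h_{\rm top}(\phi)$ by (a). It is at least $h_{\rm top}(\phi)$ because $\mu(U)\le N_n(U,U)\,\mu(C_n(U))$. ∎

## 3. The escape rate

Let $H$ be a closed invariant subgroup. The decay rate in (2) does not decrease when $\Omega$ shrinks, so the supremum may be taken over any base of Borel neighbourhoods of $o$.

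**Lemma 3.1.** *The number $e(\bar\phi)$ does not depend on $K$. For every $K\in\mathcal C(G)$,*
$$e(\bar\phi)=\sup_V\ \operatorname{dec}\mu\big(K\cap C_n(HV)\big),\tag{3}$$
*where $V$ runs over any base of compact symmetric neighbourhoods of $1$.*

*Proof.* Let $K,K'\in\mathcal C(G)$, and choose $V\in\mathcal C(G)$ with $V^2\subseteq K$. Cover the compact set $V^{-1}K'\cap H$ by sets $Vh_1,\dots,Vh_r$ with $h_j\in H$. Then $K'\cap VH\subseteq\bigcup_jKh_j$.

For Borel $B\subseteq\pi(V)$, the set $D=\pi^{-1}B$ lies in $VH$ and satisfies $DH=D$. So $K'\cap D\subseteq\bigcup_j(K\cap D)h_j$. Right translation by $h_j$ multiplies $\mu$ by a constant. Hence $\nu_{K'}(B)\le c\,\nu_K(B)$, with $c$ independent of $B$. The value of (2) for $K'$ is therefore at least its value for $K$, and by symmetry the two are equal.

For symmetric $V$ we have
$$\big(K\cap C_n(HV)\big)^{-1}=K^{-1}\cap C_n(VH)=K^{-1}\cap\pi^{-1}\big(C_n(\pi V)\big).$$
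The modular function is continuous, so inversion changes the measure of Borel subsets of $K$ by a factor bounded above and below. Thus $\operatorname{dec}\mu(K\cap C_n(HV))=\operatorname{dec}\nu_{K^{-1}}(C_n(\pi V))$. The sets $\pi V$ form a neighbourhood base at $o$, and (3) follows. ∎

Now suppose that $H$ is neutral. For an open symmetric neighbourhood $U$ of $1$, put
$$R_U=\{(xH,yH):x^{-1}y\in HUH\},\qquad \Omega_U=\pi(HU).$$
The relations $R_U$ are symmetric and $G$-invariant. By neutrality, their sections $\Omega_U$ at $o$ form a neighbourhood base.

Given $U$, choose $W$ with $W^2\subseteq U$, and then $V\subseteq W$ with $HV\subseteq WH$. Then $HVHVH\subseteq HVWH\subseteq HUH$, that is, $R_V\circ R_V\subseteq R_U$. So the $R_U$ form a base of a uniformity compatible with the topology of $G/H$. This is the uniformity used in [GV]. For normal $H$ it is the left uniformity of the quotient group. The map $\bar\phi$ is uniformly continuous, since $\phi(HVH)\subseteq H\phi(V)H$.

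The Bowen balls of $\bar\phi$ are
$$B_n(xH,U)=\{q:(\bar\phi^i(xH),\bar\phi^iq)\in R_U\text{ for }0\le i\le n\}=x\,C_n(\Omega_U).$$
Let $r_n(Y,U)$ be the least number of these balls needed to cover a compact set $Y\subseteq G/H$. Hood's entropy is
$$h_{\rm top}(\bar\phi)=\sup_{Y,U}\ \limsup_n\frac1n\log r_n(Y,U).$$
The next proof is the standard comparison of covering numbers with volumes, as in [B].

**Lemma 3.2.** *If $H$ is neutral, then $e(\bar\phi)=h_{\rm top}(\bar\phi)$.*

*Proof.* Fix $K\in\mathcal C(G)$ and $U$, and choose $V$ with $R_V\circ R_V\subseteq R_U$.

Take a maximal $S\subseteq K$ for which the balls $B_n(sH,V)$, $s\in S$, are pairwise disjoint. The balls $B_n(sH,U)$ then cover $\pi K$. The sets $s\big(K\cap\pi^{-1}C_n(\Omega_V)\big)$ are disjoint subsets of $K^2$. Hence
$$r_n(\pi K,U)\le\mu(K^2)/\nu_K(C_n(\Omega_V)).$$
Every compact subset of $G/H$ lies in some $\pi K$, so $h_{\rm top}(\bar\phi)\le e(\bar\phi)$.

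Conversely, a ball $B_n(p,V)$ containing $sH$ lies in $B_n(sH,U)$. So $\pi K$ is covered by $r_n(\pi K,V)$ sets $s\,C_n(\Omega_U)$ with $s\in K$. By left invariance of $\mu$,
$$\mu(K)\le r_n(\pi K,V)\ \nu_{K^{-1}K}(C_n(\Omega_U)).$$
By Lemma 3.1, this gives $e(\bar\phi)\le h_{\rm top}(\bar\phi)$. ∎

For the trivial subgroup, Lemma 3.2 recovers the known fact that Hood's definition agrees with (1). In particular, for normal $H$, the number $h_{\rm top}(\bar\phi)$ is the entropy (1) of the endomorphism $\bar\phi$ of the group $G/H$.

## 4. Proof of Theorem A

By Lemma 3.2, it suffices to prove the first formula. Let $H$ be any closed invariant subgroup.

### The lower bound

Fix $W\in\mathcal C(H)$ and $U_0\in\mathcal C(G)$, and put $K=WU_0\in\mathcal C(G)$. Let $V\in\mathcal C(G)$ be symmetric, with $V\subseteq U_0$ and $V^4\cap H\subseteq W$. Such sets $V$ form a neighbourhood base.

Choose a maximal $S\subseteq W$ for which the sets $sC_n(V)$, $s\in S$, are pairwise disjoint. The sets $W\cap sC_n(V^2)$ cover $W$ and are $(n,W)$-small in $H$. Thus $|S|\ge N_n^H(W,W)$. Since $H$ is invariant, every $sC_n(V)$ lies in $K\cap C_n(HV)$. Therefore
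$$N_n^H(W,W)\ \mu(C_n(V))\le\mu\big(K\cap C_n(HV)\big).$$
Because the limit in Lemma 2.2(b) exists, we obtain
$$h_{\rm top}(\phi)\ge\lim_n\frac1n\log N_n^H(W,W)+\operatorname{dec}\mu\big(K\cap C_n(HV)\big).$$
Take the supremum over $V$, using (3), and then over $W$, using Lemma 2.2(b). This gives
$$h_{\rm top}(\phi)\ge h_{\rm top}(\phi|_H)+e(\bar\phi).$$

### The upper bound

Fix $U\in\mathcal C(G)$ and a symmetric $W\in\mathcal C(G)$ with $W^3\subseteq U$. Let
$$L=WUW\cap H.$$
Now fix a block length $m\ge1$, and put
$$V=C_m(W),\qquad M=N_m(L,W).$$
The set $V\subseteq W$ is a compact symmetric neighbourhood of $1$. The compact set $L$ does not depend on $m$.

**Claim.** *Every $(0,U)$-small set $E\subseteq HV$ is covered by $M$ sets that are $(m,U)$-small.*

We may assume that $E$ contains a point $x_0=h_0v_0$, with $h_0\in H$ and $v_0\in V$. For any $x=hv\in E$, with $h\in H$ and $v\in V$, we have
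$$h_0^{-1}h=v_0\,(x_0^{-1}x)\,v^{-1}\in WUW\cap H=L.$$
Hence $E\subseteq h_0LV$. Cover $L$ by $(m,W)$-small sets $L_1,\dots,L_M$. Then
$$(h_0L_jV)^{-1}(h_0L_jV)\subseteq V\,C_m(W)\,V=C_m(W)^3\subseteq C_m(U).$$
So the sets $h_0L_jV$ are $(m,U)$-small and cover $E$. This proves the claim.

Let $k\ge1$ and $Y=W\cap C_{km}(HV)$. We show by induction on $j=0,\dots,k$ that $Y$ is a union of $M^j$ sets that are $(jm,U)$-small. For $j=0$ this holds because $W^2\subseteq U$. Suppose that $j<k$ and that $E\subseteq Y$ is $(jm,U)$-small. Then $\phi^{jm}(E)$ is $(0,U)$-small and lies in $HV$. By the claim and Lemma 2.1, $E$ is a union of $M$ sets that are $((j+1)m,U)$-small. This completes the induction.

Taking $j=k$ gives
$$\mu\big(W\cap C_{km}(HV)\big)\le M^k\,\mu(C_{km}(U)).\tag{4}$$
The sequence $\mu(C_n(U))$ is nonincreasing, so its decay rate can be computed along the multiples of $m$. By (4) and (3),
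$$\operatorname{dec}\mu(C_n(U))\le\frac1m\log N_m(L,W)+e(\bar\phi).$$
This holds for every $m$, and $N_m(L,W)=N_m^H(L,W\cap H)$. Let $m\to\infty$ and apply Lemma 2.2(a) to $\phi|_H$. We get
$$\operatorname{dec}\mu(C_n(U))\le h_{\rm top}(\phi|_H)+e(\bar\phi).$$
Taking the supremum over $U$ proves Theorem A. ∎

### A consequence and an example

We use two classical results. First, the identity component $G_0$ has a largest compact normal subgroup $K_0$, and $G_0/K_0$ is a Lie group (see [MZ]). Second, an endomorphism of a Lie group has entropy $\sum_{|\lambda|>1}\log|\lambda|$, where $\lambda$ runs with multiplicity over the eigenvalues of its differential [B, Corollary 16].

**Corollary 4.1.** *Suppose that $\phi(K_0)\subseteq K_0$, which is automatic if $\phi$ is a topological automorphism or $G$ is abelian. Then*
$$h_{\rm top}(\phi)=h_{\rm top}(\phi|_{K_0})+\sum_{|\lambda|>1}\log|\lambda|+h_{\rm top}(\bar\phi_{G/G_0}),$$
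*where $\lambda$ runs over the eigenvalues of the map induced on the Lie algebra of $G_0/K_0$.*

*Proof.* Apply Theorem A to $G_0\trianglelefteq G$ and to $K_0\trianglelefteq G_0$. ∎

Thus the entropy splits into a compact part, a linear part and a totally disconnected part.

**Example 4.2.** Let $G=\mathrm{SL}_2(\mathbb R)$ and $\phi(g)=aga^{-1}$, where $a=\operatorname{diag}(2,1/2)$. Let $H$ be the lower triangular subgroup. The differential of $\phi$ has eigenvalues $4,1,1/4$, and that of $\phi|_H$ has eigenvalues $1,1/4$. So $h_{\rm top}(\phi)=\log4$ and $h_{\rm top}(\phi|_H)=0$.

The map $\bar\phi$ is a homeomorphism of the circle $G/H$, so its usual topological entropy is $0$. The relations $R_U$ also give entropy $0$, because $HUH=G$ for every neighbourhood $U$ of $1$, by the Bruhat decomposition. Under either definition, $h_{\rm top}(\phi)\ne h_{\rm top}(\phi|_H)+h_{\rm top}(\bar\phi)$. On the other hand, $o$ is a repelling fixed point with multiplier $4$, and $e(\bar\phi)=\log 4$.

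## 5. Proof of Theorem B

Theorem B can be deduced from Theorems A and C through the conditional result [DG3, Theorem 1.6]. We give a direct proof, which uses no structure theory and no previously known case.

Let $A$ be an LCA group with endomorphism $\phi$. Let $\Gamma=\widehat A$ and $\psi=\widehat\phi$, so that $\psi(\chi)=\chi\circ\phi$. Write both groups additively. Normalize their Haar measures $\mu$ and $\widehat\mu$ so that Plancherel's theorem holds. In this section $T_n$ refers to $\phi$, while $C_n$, $N_n$ and smallness refer to $\psi$.

Let $u\ge0$ be a bounded, continuous, integrable function on $A$, and let $f$ be a continuous probability density. Define
$$u_n(x)=\int_{A^n}u\Big(x-\sum_{i=1}^n\phi^i(y_i)\Big)\prod_{i=1}^nf(y_i)\,dy_1\cdots dy_n.\tag{5}$$
This is the convolution of $u$ with the probability measures $(\phi^i)_*(f\mu)$, $1\le i\le n$. These measures may be singular, but their Fourier transforms are always $\widehat f\circ\psi^i$. Hence $u_n\in L^1\cap L^2$, $\int u_n=\int u$, and
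$$\|u_n\|_2^2=\int_\Gamma|\widehat u(\chi)|^2\prod_{i=1}^n|\widehat f(\psi^i\chi)|^2\,d\chi.\tag{6}$$

### The inequality $h_{\rm alg}(\phi)\le h_{\rm top}(\psi)$

Fix a symmetric $C\in\mathcal C(A)$ and $\varepsilon>0$. We first construct a bounded continuous probability density $f$ such that
$$f(x+c)\ge e^{-\varepsilon}f(x)\qquad(x\in A,\ c\in C).\tag{7}$$

Write $kC$ for the $k$-fold sumset. There is a finite set $F$ with $C+C\subseteq F+C$. Then $kC\subseteq(k-1)F+C$, so $\mu(kC)\le k^{|F|}\mu(C)$. Let $\ell(x)=\min\{k\ge1:x\in kC\}$, with $\min\emptyset=\infty$. The bounded Borel function $e^{-\varepsilon\ell}$ has finite positive integral. It satisfies (7), since $\ell(x+c)\le\ell(x)+1$. Convolving it with a nonzero, nonnegative, compactly supported continuous function and normalizing gives the required $f$.

Take $u=f$ in (5). Let $t=\sum_{i=0}^n\phi^i(c_i)\in T_n(C)$, with $c_i\in C$. In the integral for $u_n(x+t)$, substitute $y_i=z_i+c_i$ and apply (7) to each of the $n+1$ factors. This gives
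$$u_n(x+t)\ge e^{-\varepsilon(n+1)}u_n(x).$$
Integrating over $t\in T_n(C)$, we find that $1\ge e^{-\varepsilon(n+1)}\mu(T_n(C))\,u_n(x)$ for every $x$. Therefore
$$\|u_n\|_2^2\le\|u_n\|_\infty\le e^{\varepsilon(n+1)}/\mu(T_n(C)).$$

Since $\widehat f$ is continuous and $\widehat f(0)=1$, there is $U\in\mathcal C(\Gamma)$ on which $|\widehat f|^2\ge e^{-\varepsilon}$. By (6),
$$\|u_n\|_2^2\ge e^{-\varepsilon(n+1)}\,\widehat\mu(C_n(U)).$$
The two bounds give $\mu(T_n(C))\,\widehat\mu(C_n(U))\le e^{2\varepsilon(n+1)}$. Hence
$$\limsup_n\frac1n\log\mu(T_n(C))\le h_{\rm top}(\psi)+2\varepsilon.$$
Every member of $\mathcal C(A)$ lies in a symmetric one, and $\varepsilon$ is arbitrary. The inequality follows.

### The inequality $h_{\rm top}(\psi)\le h_{\rm alg}(\phi)$

Fix $U\in\mathcal C(\Gamma)$ and an open neighbourhood $V$ of $0$ with $V-V\subseteq U$. Put $M=N_1(U,U)$, and let $\delta>0$.

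**Step 1.** *There is a compactly supported continuous probability density $f$ on $A$ with $|\widehat f|^2\le\delta$ outside $V$.*

By the definition of the compact-open topology, there is a compact set $D\subseteq A$ containing $0$ such that every character equal to $1$ on $D$ belongs to $V$. Let $g$ be a compactly supported continuous probability density that is positive on $D$.

If $|\widehat g(\chi)|=1$, then $\chi$ is constant on $\{g>0\}$. Hence $\chi=1$ on $D$, and $\chi\in V$. Since $\widehat g$ is continuous and vanishes at infinity, $|\widehat g|$ is bounded by a constant less than $1$ on the closed set $\Gamma\setminus V$. Take $f$ to be a sufficiently high convolution power of $g$.

**Step 2.** *Put $w_n(\chi)=\prod_{i=1}^n|\widehat f(\psi^i\chi)|^2$. Then*
$$\int_Vw_n(\chi)\,d\chi\le(1+M\delta)^n\,\widehat\mu(C_n(U)).\tag{8}$$

We show by induction that $V$ is a finite union of $(n,U)$-small sets $E_j$, with weights $a_j\ge0$ such that $w_n\le a_j$ on $E_j$ and $\sum_ja_j\le(1+M\delta)^n$. For $n=0$, take the single set $V$ with weight $1$.

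To pass from $n$ to $n+1$, split each $E_j$ into two parts.

* The part $E_j\cap\psi^{-(n+1)}(V)$ is $(n+1,U)$-small, because $V-V\subseteq U$. On it $w_{n+1}\le a_j$. Give it weight $a_j$.
* On the remaining part, $w_{n+1}\le\delta a_j$. By Lemma 2.1, this part is a union of $M$ sets that are $(n+1,U)$-small. Give each of them weight $\delta a_j$.

The total weight is multiplied by $1+M\delta$, which completes the induction. Each $E_j$ lies in a translate of $C_n(U)$, so (8) follows.

**Step 3.** Choose $P\in\mathcal C(\Gamma)$ with $P-P\subseteq V$, and put
$$u(x)=\Big|\int_P\chi(x)\,d\chi\Big|^2.$$
This function is nonnegative, bounded and continuous, and $u(0)>0$. By Plancherel's theorem it is integrable, and $\widehat u=1_P*1_{-P}$. Thus $|\widehat u|\le\widehat\mu(P)\,1_V$.

Choose $C\in\mathcal C(A)$ containing the support of $f$, and put $b=\int_Cu>0$. Whenever all $y_i$ lie in $C$, we have $C+\sum_{i=1}^n\phi^i(y_i)\subseteq T_n(C)$. So (5) gives $\int_{T_n(C)}u_n\ge b$. By Cauchy–Schwarz, (6) and (8),
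$$b^2\le\mu(T_n(C))\,\|u_n\|_2^2\le\mu(T_n(C))\ \widehat\mu(P)^2\,(1+M\delta)^n\,\widehat\mu(C_n(U)).$$
Therefore
$$\operatorname{dec}\widehat\mu(C_n(U))\le h_{\rm alg}(\phi)+\log(1+M\delta).$$
The number $M$ does not depend on $\delta$. Letting $\delta\to0$ and then taking the supremum over $U$ proves Theorem B. ∎

## 6. Proof of Theorem C

For a compact set $L\subseteq G$ and $C\in\mathcal C(G)$, let $\operatorname{cov}(L,C)$ be the least size of a finite set $F\subseteq G$ with $L\subseteq CF$. Put $t_n(C)=\operatorname{cov}(T_n(C),C)$. With the convention $T_{-1}(C)=\{1\}$, we have
$$T_{n+m}(C)=T_{n-1}(C)\,\phi^n(T_m(C)).\tag{9}$$

**Lemma 6.1.** *The limit $\tau(C)=\lim_n\frac1n\log t_n(C)$ exists, and*
$$h_{\rm alg}(\phi)=\sup_{C\in\mathcal C(G)}\tau(C)=\sup_{C\in\mathcal C(G)}\liminf_n\frac1n\log\rho(T_n(C)).$$

*Proof.* If $T_m(C)\subseteq CF$, then (9) gives $T_{n+m}(C)\subseteq T_n(C)\phi^n(F)$. So $t_n(C)$ is submultiplicative, and the limit exists.

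Choose a symmetric $V\in\mathcal C(G)$ with $V^2\subseteq C$. Take a maximal $S\subseteq T_n(C)$ for which the sets $Vs$, $s\in S$, are pairwise disjoint. Then $T_n(C)\subseteq CS$ and $VS\subseteq T_n(VC)$. Consequently
$$\frac{\rho(T_n(C))}{\rho(C)}\le t_n(C)\le\frac{\rho(T_n(VC))}{\rho(V)}.$$
Both equalities follow. ∎

**Proposition 6.2.** *Theorem C holds when $H$ is central.*

*Proof.* Let $E\in\mathcal C(H)$ and $D\in\mathcal C(G/H)$, and choose $C\in\mathcal C(G)$ with $\pi C\supseteq D$. By centrality, $T_n(EC)=T_n(E)T_n(C)$. So the fibre of $T_n(EC)$ over each point of $T_n(D)$ contains a translate of $T_n(E)$. With compatible Haar measures, Weil's integration formula gives
$$\rho_G(T_n(EC))\ge\rho_H(T_n(E))\ \rho_{G/H}(T_n(D)).$$
The last expression in Lemma 6.1 now yields $h_{\rm alg}(\phi)\ge h_{\rm alg}(\phi|_H)+h_{\rm alg}(\bar\phi)$.

For the reverse inequality, fix $C\in\mathcal C(G)$ and $m\ge1$, and put $D=\pi C$. Choose $F\subseteq G$ with $|F|=t_m(D)$ and $T_m(D)\subseteq D\,\pi(F)$. Then $T_m(C)\subseteq HCF$. Choose $E\in\mathcal C(H)$ containing the compact set $H\cap T_m(C)F^{-1}C^{-1}$. Then
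$$T_m(C)\subseteq ECF.$$
By (9) and centrality, for every $k\ge0$,
$$T_{(k+1)m}(C)\subseteq\phi^{km}(E)\,T_{km}(C)\,\phi^{km}(F).$$
Put $F_k=F\phi^m(F)\cdots\phi^{(k-1)m}(F)$. By induction, and since $1\in E$,
$$T_{km}(C)\subseteq E\,\phi^m(E)\cdots\phi^{(k-1)m}(E)\,CF_k\subseteq T_{km}(E)\,CF_k.$$
Choose $S\subseteq H$ with $T_{km}(E)\subseteq ES$ and $|S|=t_{km}(E)$, the latter computed in $H$. Since $S$ is central, $T_{km}(C)\subseteq(EC)SF_k$. Hence
$$t_{km}(C)\le\operatorname{cov}(EC,C)\ t_{km}(E)\ t_m(D)^k.$$
Take logarithms, divide by $km$ and let $k\to\infty$. By Lemma 6.1,
$$\tau(C)\le h_{\rm alg}(\phi|_H)+\frac1m\log t_m(D).$$
Letting $m\to\infty$ and taking the supremum over $C$ completes the proof. ∎

*Proof of Theorem C.* We use induction on $c$, for all $G$, $\phi$ and $H$ at once. The case $c=1$ is Proposition 6.2.

Let $c>1$. Put $H_1=H$ and $H_{j+1}=\overline{[H_j,G]}$. These are closed invariant normal subgroups of $G$ contained in $H$. The terms of the upper central series are closed, so $H_j\le Z_{c+1-j}(G)$ for $1\le j\le c$. Thus $N=H_c$ is central in $G$. Moreover, the chain $H_1/N\ge\dots\ge H_c/N=1$ shows that $H/N\le Z_{c-1}(G/N)$.

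Write $h(Q)$ for the algebraic entropy of the map induced on a subquotient $Q$. Apply Proposition 6.2 to $N\le G$, the induction hypothesis to $H/N\le G/N$, and Proposition 6.2 to $N\le H$. Using the topological isomorphism $(G/N)/(H/N)\cong G/H$, we obtain
$$h(G)=h(N)+h(G/N)=h(N)+h(H/N)+h(G/H)=h(H)+h(G/H).\qquad∎$$
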